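\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\ri}{relint}

\begin{document}

\title{On the Pompeiu radius of convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the extremal local Pompeiu problem for all convex polytopes in $\R^n$, $n\ge2$, without parallel facets, and in particular for all simplices. That is, we find the critical radius of a ball in which a function is determined by its integrals over the congruent copies of the polytope. The answer involves the distances to the faces and a combinatorial condition of Euler type. For polytopes with parallel facets the same formula gives a lower bound, which may be strict.
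\end{abstract}

\maketitle

\section{Introduction}

A compact set $A\subset\R^n$, $n\ge 2$, has the Pompeiu property if a continuous function on $\R^n$ is determined by its integrals over the \emph{copies} of $A$, i.e., over the images of $A$ under orientation-preserving motions. It has been known since the 1970s that every convex polytope with interior points has this property \cite{BST,Wil}; see \cite{MR,KS} for recent proofs and \cite{Zal} for a survey. These results concern functions given on the whole space. In a bounded region the answer depends on how much room the set has to move.

The local problem was taken up by Berenstein and Gay \cite{BG}. Let $B_r$ be the open ball of radius $r$ about the origin. We call $A$ a \emph{Pompeiu set in $B_r$} if every $f\in L^1_{\rm loc}(B_r)$ with zero integrals over all copies of $A$ contained in $B_r$ vanishes almost everywhere. The infimum $\cR(A)$ of such $r$ is the \emph{Pompeiu radius} of $A$. The results of \cite{BG} apply when $r$ exceeds twice the radius of a ball containing $A$. The problem of finding $\cR(A)$ exactly was posed by Volchkov, who solved it for cubes and half-balls \cite{V96} and for parallelepipeds \cite{V98,V00}. Part 4 of his monograph \cite{V03} is devoted to it. Exact values are known for some further special shapes, such as regular polygons, and there are estimates for polyhedra and other bodies \cite{V03,EM}. Individual polygons and simplices have also been studied by Masharov and Ivanisenko. To our knowledge, no formula has been available for a general polygon or a general tetrahedron.

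We give a formula that covers, in every dimension, all convex polytopes without parallel facets. Let $A$ be a convex polytope with interior points. The function
\[
\rho(x):=\max_{a\in A}|x-a|,\qquad x\in\R^n,
\]
attains its minimum $r_*$ at a single point $c\in A$, the centre of the smallest ball containing $A$. For $t>0$, let
\begin{equation}\label{rt}
r(t):=\min\{\rho(x):\ \dist(x,F)=t\text{ for some proper face }F\text{ of }A\}.
\end{equation}
Thus $r(t)$ is the radius needed to bring some face, of any dimension, to distance exactly $t$ from the origin. Next, for an open ball $B$ and a face $F$, let
\[
e_B(F):=\sum_{E\subset F,\ E\cap B\ne\emptyset}(-1)^{\dim E},
\]
where $E$ runs over the faces of $F$, including $F$ itself. We call $B$ \emph{Eulerian} if $e_B$ has the same value at all proper faces of $A$ that meet $B$. (This holds, for instance, if no proper face other than a facet meets $B$.) A number $t\in(0,r_*)$ is Eulerian if the ball $B(c,t)$ is. Our main result says that if no two facets of $A$ are parallel, then
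\begin{equation}\label{main}
\cR(A)=\cE(A):=\sup\{r(t):\ t\text{ is Eulerian}\},
\end{equation}
where $\cE(A):=r_*$ if there are no Eulerian numbers. The Eulerian numbers form a finite union of intervals, which is read off from the list of faces ordered by their distance from $c$. So \eqref{main} reduces the problem to elementary geometry.

In Section \ref{s2} we construct a non-zero function with zero integrals whenever $r<\cE(A)$. This part holds for all convex polytopes. When the Eulerian ball meets only facets, the construction is the familiar one behind non-uniqueness in the interior problem for the Radon transform \cite{Nat}. In general it rests on local versions of the classical relations of Brianchon, Gram and Sommerville.

In Section \ref{s3} we pass from a function with zero integrals over $A$ to a radial function with zero integrals over each face separately. Reduction to radial functions and differentiation along faces are standard tools in this subject \cite{V03}. To separate the faces we combine them with an elimination argument of the kind used since Abel for functional equations.

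The proof of \eqref{main} is completed in Section \ref{s4}. To each face we attach an auxiliary function, chosen so that the integral conditions persist when the face is shrunk to a point. Solving Volterra equations recursively to make integral conditions persist is a form of the method of images; for the interval see \cite{BM}. The auxiliary functions show that the first radius at which a solution fails to be analytic is Eulerian. In Section \ref{s5} we evaluate \eqref{main} for polygons and several simplices. We find that for $n\ge3$ there are simplices with $\cR(A)=r_*$, and that the assumption on facets cannot be dropped. We do not decide what happens at $r=\cR(A)$ itself.

\section{Functions with zero integrals: an existence theorem}\label{s2}

Throughout, $A$ is a convex polytope with interior points, and functions are real-valued unless stated otherwise. The letters $D,E,F$ denote non-empty faces of $A$, possibly $A$ itself. We write $F'\prec F$ if $F'$ is a facet of $F$, and then $\nu_{F'F}$ is the outer unit normal to $F'$ in $\aff F$. Integrals over a polyhedron are taken with respect to Lebesgue measure in its affine hull (the unit mass, in dimension $0$).

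The copies of $A$ in $B_r$ are the rotations of the sets $A-x$, with $x$ in the open convex set $U_r:=\{\rho<r\}$. For a radial $g\in C^\infty(B_r)$ we put
\[
\Phi_F(x):=\int_F g(y-x)\ud y,\qquad x\in U_r .
\]
Then $g$ has zero integrals over all copies of $A$ in $B_r$ if and only if $\Phi_A=0$.

We will write radial functions as $g(y)=G(|y|^2)$. Let $\cS$ be the space of smooth functions on $\R$ that vanish on some half-line $[b,\infty)$, and let $I:\cS\to\cS$ be the Abel operator
\[
IH(s):=\int_\R H(s+u^2)\ud u=\int_s^\infty \frac{H(\sigma)}{\sqrt{\sigma-s}}\ud\sigma .
\]
Then $I^jH(s)=\int_{\R^j}H(s+|u|^2)\ud u$ for $j\ge0$, and $I^2H(s)=\pi\int_s^\infty H$. Hence $I$ is bijective, with $I^{-1}H=-\pi^{-1}IH'$. In particular, $H$ vanishes on a given half-line $[b,\infty)$ if and only if $IH$ does. Part (b) of the next lemma is a variant of the anti-locality of half-order derivatives (cf.\ \cite{SG}).

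\begin{lem}\label{abel}
Let $H\in\cS$ and $z\in\R$.
\begin{enumerate}[{\rm (a)}]
\item $H$ is analytic at $z$ if and only if $IH$ is.
\item Suppose that, for one even and one odd $j$, the function $I^jH$ agrees on a left neighbourhood of $z$ with a function analytic at $z$. Then $H$ is analytic at $z$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $H$ is analytic at $z$ and $b>z$ is close to $z$, then both terms in
\[
IH(s)=2\sqrt{b-s}\int_0^1H\big(s+v^2(b-s)\big)\ud v+\int_b^\infty\frac{H(\sigma)}{\sqrt{\sigma-s}}\ud\sigma
\]
are analytic at $z$. The converse follows from the formula for $I^{-1}$.

(b) The property in question is preserved by differentiation and integration, so we may assume that the two exponents are $0$ and $1$. Subtracting a member of $\cS$ analytic at $z$ and using (a), we may also assume that $H$ vanishes on a left neighbourhood of $z$. There $IH$ agrees with
\[
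\Psi(s):=\int_z^\infty H(\sigma)(\sigma-s)^{-1/2}\ud\sigma ,
\]
which is holomorphic in $\mathbb C\setminus[z,\infty)$. By hypothesis, $\Psi$ extends holomorphically to a disc about $z$. Its jump across the cut, which is $2i\int_z^sH(\sigma)(s-\sigma)^{-1/2}\ud\sigma$, therefore vanishes for $s>z$ close to $z$. Applying the same half-order integration once more gives $\int_z^sH=0$ for these $s$. Thus $H=0$ near $z$.
\end{proof}

For $E\subset F$, pick $p\in E$ and let
\[
C(E,F):=\{y\in\aff F:\ \la y-p,\nu_{F'F}\ra\ge0\text{ whenever }E\subset F'\prec F\}.
\]
This is the tangent cone of $F$ along $E$, reflected in $p$; it does not depend on $p$. Its facets are the cones $C(E,F')$ with $E\subset F'\prec F$, and their outer normals are $-\nu_{F'F}$. Its solid angle, as a fraction of the full angle in $\aff F$, is the internal angle $\alpha(E,F)$. In particular, $C(F,F)=\aff F$ and $\alpha(F,F)=1$. We recall Sommerville's relation \cite{Som,PS}, applied to the tangent cone of $F$ along $D$:
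\begin{equation}\label{som}
\sum_{E:\ D\subset E\subset F}(-1)^{\dim E}\alpha(E,F)=(-1)^{\dim F}\alpha(D,F).
\end{equation}
We abbreviate $s_{EF}:=(-1)^{\dim F-\dim E}$ and, for an open ball $B$, put
\[
\gamma_B(F):=\sum_{E\subset F,\ E\cap B\neq\emptyset}s_{EF}\,\alpha(E,F).
\]

\begin{lem}\label{cones}
Let $B$ be an open ball.
\begin{enumerate}[{\rm (a)}]
\item If $y\in B\cap\aff F$ and $y\notin\aff F'$ for all $F'\prec F$, then
\[
\sum_{E\subset F,\ E\cap B\ne\emptyset}s_{EF}\,1_{C(E,F)}(y)=1_F(y).
\]
\item $B$ is Eulerian if and only if there is an integer $k$ such that $\gamma_B(F)=0$ for all proper faces $F$ with $\dim F\not\equiv k\pmod 2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $F$ misses $B$, both sides vanish. If $y\in F$, only $E=F$ contributes. So let $F$ meet $B$, let $y\notin F$, and put $j=\dim F$. The directions of the rays from $y$ that meet the convex set $B\cap\ri F$ form an open cell of dimension $j-1$. Such a ray enters $F$ at a point of $B$, since $B$ is convex. If this point lies in $\ri E$, then $y\in C(E,F)$, since the ray goes on into $\ri F$. Conversely, if $E\ne F$ and $y\in C(E,F)$, then every point of $B\cap\ri E$ is the entry point of such a ray.

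Hence our cell is partitioned into the radial projections of the open cells $B\cap\ri E$, where $E\ne F$ meets $B$ and $y\in C(E,F)$. By additivity of the Euler characteristic with compact supports, the numbers $(-1)^{\dim E}$ for these $E$ add up to $(-1)^{j-1}$. These faces thus contribute $-1$ to the sum, and $E=F$ contributes $1$.

(b) If $F$ is minimal among the faces that meet $B$, then $e_B(F)=(-1)^{\dim F}$. So $B$ is Eulerian if and only if, for some $k$, we have $e_B=(-1)^k$ at all proper faces that meet $B$. Multiplying \eqref{som} by $(-1)^{\dim D}$ and summing over the faces $D\subset F$ that meet $B$, we get
\[
\gamma_B(F)=\sum_{E\subset F,\ E\cap B\ne\emptyset}(-1)^{\dim E}\alpha(E,F)\,e_B(E).
\]
Together with the definition of $\gamma_B$, this gives
\[
\big(1-(-1)^{\dim F+k}\big)\gamma_B(F)=\sum_{E\subset F,\ E\cap B\ne\emptyset}(-1)^{\dim E}\alpha(E,F)\big(e_B(E)-(-1)^k\big).
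\]
As $F$ runs over the proper faces that meet $B$, this system is triangular with diagonal entries $\pm1$. Hence all left-hand sides vanish if and only if all the differences $e_B(E)-(-1)^k$ do. For faces that miss $B$ we have $\gamma_B=0$ trivially.
\end{proof}

Given $x\in\R^n$, let $x_F$ be its orthogonal projection on $\aff F$, and put
\[
q_F:=|x-x_F|^2,\qquad \delta_{F'F}:=\la x_{F'}-x_F,\nu_{F'F}\ra\quad\text{for }F'\prec F .
\]
Then $q_{F'}=q_F+\delta_{F'F}^2$. We call $x$ \emph{generic} if none of the numbers $\delta_{F'F}$ is zero. This excludes finitely many hyperplanes, and implies that $q_F>0$ for proper faces $F$. For $G\in\cS$ and a family of functions $H_E\in\cS$ we define, for $\tau>0$ and $q\in\R$,
\begin{align*}
Z_F(\tau,q)&:=\int_{\tau(F-x_F)}G(q+|y|^2)\ud y,\\
X_F(\tau,q)&:=\sum_{E\subset F}s_{EF}\int_{\tau(C(E,F)-x_F)}H_E(q+|y|^2)\ud y .
\end{align*}
Note that $Z_F(1,q_F)=\Phi_F(x)$ for $g(y)=G(|y|^2)$.

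\begin{lem}\label{dil}
Let $x$ be generic and $j=\dim F$. Both $Y=X$ and $Y=Z$ satisfy
\begin{equation}\label{ode}
\partial_\tau Y_F(\tau,q)=\sum_{F'\prec F}\delta_{F'F}\,Y_{F'}\big(\tau,q+\tau^2\delta_{F'F}^2\big),
\end{equation}
the sum being empty if $j=0$. Moreover,
\begin{align}
\lim_{\tau\to0}X_F(\tau,q)&=\sum_{E\subset F}s_{EF}\,\alpha(E,F)\,I^jH_E(q),\label{zero}\\
\lim_{\tau\to\infty}(X_F-Z_F)(\tau,q)&=\sum_{E\subset F}s_{EF}\,1_{C(E,F)}(x_F)\,I^jH_E(q)-1_F(x_F)\,I^jG(q).\label{inf}
\end{align}
\end{lem}

\begin{proof}
The case $j=0$ is trivial. For a $j$-dimensional polyhedron $P\subset\aff F$ and $H\in\cS$,
\[
\partial_\tau\int_{\tau(P-x_F)}H(q+|y|^2)\ud y=\tau^{j-1}\int_{P-x_F}\operatorname{div}\big(yH(q+\tau^2|y|^2)\big)\ud y .
\]
We apply the divergence theorem. On $\aff F'-x_F$ we have $\la y,\nu_{F'F}\ra=\delta_{F'F}$ and $|y|^2=\delta_{F'F}^2+|y+x_F-x_{F'}|^2$. This gives \eqref{ode} for $Z$. For $X$, the reversal of the normals is compensated by $s_{EF}=-s_{EF'}$. The limits follow by dominated convergence, because the integrands have compact support and $x_F$ lies on the relative boundary of none of the polyhedra involved.
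\end{proof}

\begin{thm}\label{exist}
Let $A$ be any convex polytope with interior points. If $r<\cE(A)$, then $A$ is not a Pompeiu set in $B_r$.
\end{thm}

\begin{proof}
For $r\le r_*$ the ball contains no copies of $A$. So let $r_*<r<r(t)$, with $t$ Eulerian. None of the functions $\dist(\cdot,F)$ takes the value $t$ on the compact convex set $\{\rho\le r\}$. (For $F=A$, note that a positive distance from $A$ is the distance from a facet.) Hence there is $\eta\in(0,t^2)$, with $t^2+\eta<r^2$, such that
\[
|\dist(x,F)^2-t^2|>\eta\qquad\text{for all }x\in U_r\text{ and all }F .
\]
For $x\in U_r$, the ball $B:=B(x,\sqrt{t^2+\eta})$ thus meets the same faces as $B(c,t)$, and these faces satisfy $q_F<t^2-\eta$. Take $k$ as in Lemma \ref{cones}(b). Only its parity matters, so we may assume $k\ge n$.

Choose a non-zero smooth $\psi$ supported in $(t^2-\eta,t^2+\eta)$ and satisfying the single linear condition $I^{n-k}\psi(0)=0$. Let $G:=I^{-k}\psi$. Then $G$ vanishes on $[t^2+\eta,\infty)$ but not on all of $[0,\infty)$. So $g(y):=G(|y|^2)$ is a non-zero smooth function in $B_r$. If $j\le n$ and $j\equiv k\pmod2$, then $I^jG$ is a multiple of a derivative of $\psi$. By the choice of $k$, it follows that
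\begin{equation}\label{gz}
\gamma_B(F)\,I^{\dim F}G(q)=0\qquad\text{for proper }F\text{ and }q\le q_F .
\end{equation}

Fix a generic $x\in U_r$. Put $H_E:=G$ if $E$ meets $B$, and $H_E:=0$ otherwise. We claim that $X_F(\tau,q)=0$ for proper $F$, $\tau\le1$ and $q\le q_F$. Indeed, if this holds for all $F'\prec F$, then by \eqref{ode} $X_F$ does not depend on $\tau$ in this range. Its limit as $\tau\to0$ vanishes by \eqref{zero} and \eqref{gz}. The claim follows by induction. In the same way,
\[
X_A(1,0)=\gamma_B(A)\,I^nG(0)=0 .
\]
On the other hand, $g(\cdot-x)$ vanishes outside $B$, so $X_A(1,0)=\Phi_A(x)$ by Lemma \ref{cones}(a). Since generic points are dense, $\Phi_A=0$ in $U_r$.
\end{proof}

\section{Separation of the faces}\label{s3}

We turn to the converse of Theorem \ref{exist}. The first reduction is well known (cf.\ \cite[Part 4]{V03}); the argument goes back to the proof of Helgason's support theorem \cite{Hel}.

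\begin{lem}\label{radial}
Suppose that $A$ is not a Pompeiu set in $B_R$. Then, for all $r<R$ close enough to $R$, there is a non-zero radial $g\in C^\infty(B_r)$ with $\Phi_A=0$ in $U_r$.
\end{lem}

\begin{proof}
Mollification gives a non-zero $f\in C^\infty(B_r)$ with zero integrals over the copies of $A$ in $B_r$. The derivatives of $f$ and their averages over $SO(n)$ have zero integrals as well. It suffices to show that one of these averages is non-zero.

Let $V$ be the space of those $h\in C^\infty(B_r)$ for which all $\partial^\beta h$ have zero integrals over all spheres $|y|=t<r$. For $h\in V$,
\[
\int_{|y|=t}y_i\,\partial^\beta h=t\int_{B_t}\partial_i\partial^\beta h=0 ,
\]
so $y_ih\in V$ by the Leibniz rule. Hence members of $V$ are orthogonal to all polynomials on each sphere, and $V=\{0\}$.
\end{proof}

The next lemma separates functions that are rotation invariant about distinct parallel axes.

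\begin{lem}\label{elim}
Let $L\ne\R^n$ be a linear subspace, and let $a_0,\dots,a_l$ be distinct points of $L^\perp$, where $l=0$ if $\dim L^\perp=1$. Let $u_0,\dots,u_l$ be smooth functions on an open subset of $\R^n$ such that
\[
\la v,\nabla\ra u_i=0,\qquad \la\Omega(x-a_i),\nabla\ra u_i=0
\]
for all $v\in L$ and all skew-symmetric matrices $\Omega$ vanishing on $L$. Suppose that
\begin{equation}\label{rel}
\sum_{i=0}^lP_i(\partial)u_i=0,
\end{equation}
where the $P_i$ are real polynomials and $P_0$ is not identically zero on $L^\perp$. Then $W(\Delta)u_0=0$ for some non-zero polynomial $W$ of one variable.
\end{lem}

\begin{proof}
Since derivatives along $L$ annihilate the $u_i$, we may regard the $P_i$ as polynomials on $L^\perp$. The commutator of $\la\Omega x,\nabla\ra$ with $P(\partial)$ is $P^\Omega(\partial)$, where $P^\Omega(\xi):=\la\Omega\xi,\nabla P(\xi)\ra$. Applying $\la\Omega x,\nabla\ra$ to \eqref{rel}, we thus obtain a relation of the same form with the polynomials
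\begin{equation}\label{tilde}
\tilde P_i:=P_i^\Omega+\la\Omega a_i,\xi\ra P_i .
\end{equation}

Suppose that $l\ge1$ and $P_l\neq0$. As $\dim L^\perp\ge2$, we can choose $\Omega$ with $\Omega(a_0-a_l)\ne0$. The polynomials $P_l\tilde P_i-\tilde P_lP_i$ give a relation in which $u_l$ does not occur. The one with $i=0$ equals
\[
\la\Omega(a_0-a_l),\xi\ra P_0P_l+P_lP_0^\Omega-P_l^\Omega P_0 .
\]
It is non-zero, because its first term has higher degree than the other two. Repeating this step, we arrive at $Q(\partial)u_0=0$ with $Q\ne0$.

By \eqref{tilde}, the ideal of polynomials $P$ on $L^\perp$ with $P(\partial)u_0=0$ is invariant under all the maps $P\mapsto P^\Omega$. These maps do not raise the degree, so the ideal is invariant under $SO(L^\perp)$. It therefore contains the average of $Q(\xi)^2Q(-\xi)^2$ over this group, which is a non-zero polynomial in $|\xi|^2$.
\end{proof}

\begin{prop}\label{faces}
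Suppose that no two facets of $A$ are parallel, and let $r>r_*$. If there is a non-zero radial $g\in C^\infty(B_r)$ with $\Phi_A=0$ in $U_r$, then there is one with $\Phi_F=0$ in $U_r$ for all faces $F$.
\end{prop}

\begin{proof}
\textbf{Step 1.} Let $W$ be a non-zero polynomial. Replacing $g$ by $W(\Delta)g$ replaces each $\Phi_F$ by $W(\Delta)\Phi_F$. We claim that $W(\Delta)g\ne0$. Otherwise, applying the linear factors of $W$ one at a time, we find a non-zero complex-valued radial $g_1$ with $\Delta g_1=\mu g_1$ and with zero integrals over $A-x$ for $x\in U_r$. A smooth radial eigenfunction of $\Delta$ extends to a real-analytic radial function on $\R^n$. By analyticity in $x$, the extension has zero integrals over all copies of $A$ in $\R^n$. This contradicts the Pompeiu property of convex polytopes \cite{Wil}, \cite[Thm.~1.1]{KS}.

By induction over the faces, it now suffices to prove the following. \emph{If $k<n$, if $\Phi_A=0$ and $\Phi_E=0$ whenever $\dim E<k$, and if $\dim F_0=k$, then $W(\Delta)\Phi_{F_0}=0$ for some $W\neq0$.}

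\textbf{Step 2.} Let $L_F$ be the linear subspace parallel to $\aff F$. By the divergence theorem,
\begin{equation}\label{div}
\la v,\nabla\ra\Phi_F=-\sum_{F'\prec F}\la v,\nu_{F'F}\ra\Phi_{F'},\qquad v\in L_F .
\end{equation}
The right-hand side vanishes if $\dim F=k$. Put $L:=L_{F_0}$, let $F_0,\dots,F_l$ be all the faces with $L_{F_i}=L$, and let $a_i$ be the point where $\aff F_i$ meets $L^\perp$. If $k=n-1$, then $l=0$ by our assumption on facets. The functions $u_i:=\Phi_{F_i}$ satisfy the first invariance condition of Lemma \ref{elim} by \eqref{div}. They satisfy the second one because $g$ is radial and $\Omega(x-a_i)=\Omega(x-y)$ for $y\in F_i$. It remains to produce a relation \eqref{rel}.

\textbf{Step 3.} For each face $F$ with $\dim F\ge k$ and $L_F\ne L$, choose $v_F\in L_F\setminus L$. If $F\supset F_0$, let $v_F$ point from a point of $F_0$ to a point of $\ri F$. Let $N(\xi)$ be the product of the linear forms $\la v_F,\xi\ra$ over all these faces. It is not identically zero on $L^\perp$.

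We apply $N(\partial)$ to $\Phi_A=0$ and use \eqref{div} repeatedly, spending the factor $\la v_F,\nabla\ra$ whenever we reach $\Phi_F$. A term that reaches a $k$-dimensional face $F$ with $L_F\ne L$ is annihilated by the factor belonging to that face. We are left with \eqref{rel}, where
\[
P_i(\xi)=N(\xi)\sum_{F_i=E_k\prec\dots\prec E_n=A}\ \prod_{j=k+1}^n\frac{-\la v_{E_j},\nu_{E_{j-1}E_j}\ra}{\la v_{E_j},\xi\ra}.
\]
For $i=0$ all the numerators are positive, by the choice of the $v_F$. All the denominators are positive if the linear form $\la\cdot,\xi\ra$ attains its minimum over $A$ precisely on $F_0$. Such $\xi$ form a non-empty open subset of $L^\perp$. Hence $P_0$ is not identically zero on $L^\perp$, and Lemma \ref{elim} completes the proof.
\end{proof}

\section{Exact value of the Pompeiu radius}\label{s4}

In the proof of Theorem \ref{exist} we started from the functions $H_E$ and deduced that the integrals vanish. We now go the other way.

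\begin{lem}\label{images}
Let $G\in\cS$, and suppose that for $g(y)=G(|y|^2)$ we have $\Phi_F=0$ in $U_r$ for all proper faces $F$. Let $x\in U_r$ be generic, and put $\eps:=\frac12\dist(x,\partial U_r)^2$. Then there are functions $H_F\in\cS$ such that, for every proper face $F$,
\begin{align}
I^{\dim F}\sum_{E\subset F}s_{EF}\,\alpha(E,F)\,H_E&=0&&\text{on }(-\infty,q_F+\eps],\label{low}\\
\sum_{E\subset F}s_{EF}\,1_{C(E,F)}(x_F)\,H_E&=1_F(x_F)\,G&&\text{on }[q_F,\infty),\label{high}
\end{align}
and $H_F$ is analytic on $(-\infty,q_F+\eps)$.
\end{lem}

\begin{proof}
For $q_F\le q\le q_F+\eps$, the point $\tilde x:=x_F+\sqrt{q/q_F}\,(x-x_F)$ is within distance $\sqrt\eps$ of $x$. Hence $\tilde x\in U_r$ and $Z_F(1,q)=\Phi_F(\tilde x)=0$. It follows that $Z_F(1,\cdot)1_{[q_F,\infty)}$ belongs to $\cS$. We define $H_F$, by recursion on $\dim F$, by the equation
\[
X_F(1,\cdot)=Z_F(1,\cdot)\,1_{[q_F,\infty)} .
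\]
This is possible, since $H_F$ enters the left-hand side only through the term $I^{\dim F}H_F$, and $I$ is bijective on $\cS$. We claim that
\begin{align*}
X_F(\tau,q)&=0&&\text{for }\tau\le1,\ q\le q_F+\eps,\\
X_F(\tau,q)&=Z_F(\tau,q)&&\text{for }\tau\ge1,\ q\ge q_F .
\end{align*}
Both statements hold for $\tau=1$. If $(\tau,q)$ lies in one of these two regions for $F$, then $(\tau,q+\tau^2\delta_{F'F}^2)$ lies in the corresponding region for $F'\prec F$. So the claim follows from \eqref{ode} by induction.

Letting $\tau\to0$ and using \eqref{zero}, we get \eqref{low}. Letting $\tau\to\infty$, using \eqref{inf} and cancelling $I^{\dim F}$ on the half-line $[q_F,\infty)$, we get \eqref{high}. Finally, by Lemma \ref{abel}(a), the sum in \eqref{low} is analytic on $(-\infty,q_F+\eps)$. Its term with $E=F$ is $H_F$, and $q_E\ge q_F$ for $E\subset F$. The last assertion follows by induction.
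\end{proof}

\begin{cor}\label{analytic}
Let $G$ be as in Lemma \ref{images}. If $x_0\in U_r$, $F$ is a proper face and $s:=\dist(x_0,F)^2>0$, then $G$ is analytic at $s$.
\end{cor}

\begin{proof}
There are generic points $x$, arbitrarily close to $x_0$, with $\dist(x,F)^2<s$. The point of $F$ nearest to $x$ lies in the relative interior of a face $E$, and equals $x_E$. Thus $x_E\in E$ and $q_E=\dist(x,F)^2$. By \eqref{high}, applied to $E$, and the last assertion of the lemma, $G$ is analytic on $(q_E,q_E+\eps)$. As $x\to x_0$, we have $q_E\to s$, while $\eps$ stays bounded away from $0$. So this interval eventually contains $s$.
\end{proof}

\begin{thm}\label{unique}
Let $A\subset\R^n$, $n\ge2$, be a convex polytope with interior points and without parallel facets. Then $A$ is a Pompeiu set in $B_r$ for every $r>\cE(A)$, and for no $r<\cE(A)$. In particular, $\cR(A)=\cE(A)$.
\end{thm}

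\begin{proof}
In view of Theorem \ref{exist}, only the first assertion needs proof. Suppose that it fails. By Lemma \ref{radial} and Proposition \ref{faces}, there are $r>\cE(A)$ and a non-zero radial $g\in C^\infty(B_r)$ with $\Phi_F=0$ in $U:=U_r$ for all $F$. We will find an Eulerian $t$ with $r(t)\ge r$, which contradicts the definition of $\cE(A)$.

\textbf{Step 1.} By Whitney's theorem on even functions \cite{Whi}, $g(y)=G(|y|^2)$ with $G$ smooth on $(-\infty,r^2)$. The conditions for the vertices say that $G(|x-v|^2)=0$ for all $x\in U$ and all vertices $v$. In particular $G(\rho(x)^2)=0$, so $G$ vanishes on $[r_*^2,r^2)$. Extending it by zero, we have $G\in\cS$.

Next, $U$ meets $\partial A$. This is clear if $c\in\partial A$. Otherwise all small $t$ are Eulerian, so the compact set $\{\rho\le\cE(A)\}\subset U$ contains points arbitrarily close to $\partial A$, and hence a point of $\partial A$. Being open, $U$ then contains points at every small distance from some facet. By Corollary \ref{analytic}, $G$ is analytic at all small $s>0$.

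Since $G$ vanishes on $[r_*^2,\infty)$ but not on all of $(0,\infty)$, there is a smallest $z>0$ at which $G$ is not analytic, and $z\le r_*^2$. Put $t:=\sqrt z$. By Corollary \ref{analytic}, no point of $U$ is at distance $t$ from a proper face. Hence $r(t)\ge r$. Also $t<r_*$, because $c$ is at distance $r_*$ from a vertex.

Fix a generic $x\in U$ and let $B:=B(x,t)$. As $U$ is connected, $B$ meets the same proper faces as $B(c,t)$. It remains to show that $B$ is Eulerian.

\textbf{Step 2.} Take the functions $H_F$ from Lemma \ref{images}, and put
\[
K_F:=\begin{cases}H_F-G,& F\cap B\ne\emptyset,\\ H_F,& F\cap B=\emptyset.\end{cases}
\]
We show by induction on $\dim F$ that $K_F$ is analytic at every point of $(0,z]$. If $q_F\ge z$, then $F$ misses $B$, and this is part of Lemma \ref{images}. Let $q_F<z$, so that $x_F\in B$. At points of $(0,q_F]$ both $H_F$ and $G$ are analytic. Moreover, \eqref{high} and Lemma \ref{cones}(a), with $y=x_F$, give
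\[
\sum_{E\subset F}s_{EF}\,1_{C(E,F)}(x_F)\,K_E=0\qquad\text{on }[q_F,\infty).
\]
The term with $E=F$ is $K_F$. By the induction hypothesis, $K_F$ is thus analytic at points of $(q_F,z]$ as well.

\textbf{Step 3.} Let $F$ be a proper face and $j=\dim F$. The left-hand side of \eqref{low} equals
\[
\gamma_B(F)\,I^jG+\sum_{E\subset F}s_{EF}\,\alpha(E,F)\,I^jK_E .
\]
By Step 2 and Lemma \ref{abel}(a), this function is analytic on $(0,z)$. It vanishes near $0$, and so on all of $(0,z)$. The sum over $E$ is analytic also at $z$. Therefore, if $\gamma_B(F)\ne0$, then $I^jG$ agrees on $(0,z)$ with a function analytic at $z$.

Since $G$ is not analytic at $z$, Lemma \ref{abel}(b) shows that this cannot happen for both an even and an odd $j$. Hence the dimensions of all proper faces with $\gamma_B(F)\neq0$ have the same parity. By Lemma \ref{cones}(b), $B$ is Eulerian.
\end{proof}

\section{Polygons and simplices}\label{s5}

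In the plane the Euler condition takes a simple form.

\begin{cor}\label{plane}
Let $A$ be a convex polygon without parallel sides. Then $\cR(A)$ is the supremum of $r(t)$ over those $t\in(0,r_*)$ for which $B(c,t)$ contains no vertex. In particular, $\cR(A)>r_*$.
\end{cor}

\begin{proof}
If $B=B(c,t)$ contains no vertex, then $e_B=-1$ at every side that meets $B$. If $B$ contains a vertex, then, since it does not contain all of them, some side has exactly one end in $B$. At this side $e_B=0$, and at that end $e_B=1$. This proves the first claim. Since $c$ is not a vertex, all small $t$ are Eulerian. Finally, $r(t)>r_*$ unless $t$ is the distance from $c$ to a face.
\end{proof}

The first two examples show that the supremum in \eqref{main} may be approached as $t\to0$, or attained at a positive $t$.

\begin{ex}
For the regular simplex in $\R^n$ with unit edges, $\cR(A)$ equals the height $h=\sqrt{(n+1)/(2n)}$. Indeed, small $t$ are Eulerian. A point within distance $t$ of a facet is at distance at least $h-t$ from the opposite vertex, so $r(t)\ge h-t$ and $\cE(A)\ge h$.

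Conversely, the faces of dimension $n-2$ are at distance $(n^2-1)^{-1/2}$ from $c$. For larger $t<r_*$, the ball $B(c,t)$ meets exactly the faces of dimension at least $k$, for some $1\le k\le n-2$. Then $e_B$ equals $(-1)^k$ at $k$-faces and $(-1)^k(k+1)$ at $(k+1)$-faces, so $t$ is not Eulerian. For $t\le(n^2-1)^{-1/2}$, take the point $x$ of an altitude at height $t$ above its base. Its squared distance from the vertices of the base is $t^2+(n-1)/(2n)\le h^2$. Hence $r(t)\le\rho(x)\le h$.
\end{ex}

\begin{ex}
For the triangle with vertices $(\pm1,0)$ and $(0,1)$ we have $c=0$, $r_*=1$ and $\cR(A)^2=1+t_0^2=4-2\sqrt2$, where $t_0=\sqrt2-1$. Indeed, the points $(0,y)$ with $0\le y\le t_0$ satisfy $\rho^2\le1+t_0^2$. Their distances from the hypotenuse, from a leg and from the vertex $(0,1)$ together cover $[0,1]$. On the other hand, $\rho(x)^2\ge1+|x|^2+2|x_1|$. A point at distance $t_0$ from a proper face satisfies $|x_1|+|x_2|\ge t_0$, and so $r(t_0)^2\ge1+t_0^2$.
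\end{ex}

The next two examples have no counterpart in the plane. We write $e_1,\dots,e_n$ for the standard basis.

\begin{ex}
Let $n\ge3$, and let $A$ be the simplex with vertices $\pm e_1,e_2,\dots,e_n$. Here $c=0$ and $r_*=1$. For $0<t<1$ and $B=B(0,t)$, we have $e_B=-1$ at the edge $[-e_1,e_1]$. At the triangle with vertices $\pm e_1,e_2$ the value of $e_B$ is $0$ or $-2$, because its other two sides are equidistant from $0$. So no $t$ is Eulerian, and $\cR(A)=r_*$. This simplex is a Pompeiu set in every open ball that contains a copy of it.
\end{ex}

\begin{ex}
Let $A$ be the tetrahedron with vertices $(1,\pm w,0)$ and $(-1,0,\pm w)$, where $w>0$ is small. For $w<t<1$, the ball $B(0,t)$ meets the four long edges and the four facets, and no other proper faces. Each facet has two long edges, so $e_B=-1$ throughout, and $t$ is Eulerian. Every face lies within Hausdorff distance $w$ of the segment $[-e_1,e_1]$ or of one of its ends. This gives, uniformly in $t\in(0,r_*)$,
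\[
r(t)=\min\big\{\sqrt{1+t^2},\,2-t\big\}+O(w).
\]
The minimum is largest at $t=3/4$, so $\cR(A)=\frac54+O(w)$. Balls that meet only facets would give merely $1+O(w)$. Thus Eulerian balls that meet faces of lower dimension cannot be left out of \eqref{main}.
\end{ex}

\begin{rem}
The assumption on facets was used only in Step 2 of the proof of Proposition \ref{faces}, but it cannot be omitted. Let $A=[-2,2]\times[-\frac12,\frac12]$. Using the points $(0,t-\frac12)$ for $t\le\frac85$ and $(2-t,0)$ for $\frac85\le t<r_*$ in \eqref{rt}, we find that $\cE(A)^2\le4+\frac{64}{25}<7$.

Now let $\varphi\ne0$ be smooth, even, of mean zero and supported in $[-\frac14,\frac14]$, and choose $G\in\cS$ with
\[
IG(p^2)=\varphi(p-1)+\varphi(p)+\varphi(p+1),\qquad p\in\R .
\]
Then $g(y)=G(|y|^2)$ is non-zero and vanishes for $|y|\ge\frac54$. If $\rho(x)^2<7$, then $2-|x_1|>\frac54$ and $|x_2|+\frac12<\frac74$. Hence $\Phi_A(x)$ is the integral of $IG(p^2)$ over a subinterval of $[-\frac74,\frac74]$ of length $1$. On $[-\frac74,\frac74]$ this function agrees with a $1$-periodic function of mean zero. So $\Phi_A(x)=0$, and $\cR(A)\ge\sqrt7>\cE(A)$.

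For parallelepipeds the exact radius is given in \cite{V98}. For general polytopes with parallel facets we obtain only the lower bound of Theorem \ref{exist}.
\end{rem}

\end{document}
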